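\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Bounded ratios and derivatives of arbitrary degree]
{Bounded Ratios of Lorentzian Polynomials:\\ Derivatives of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the bounded ratios of Lorentzian polynomials of degree $d$ in $n$ variables are generated by those of their derivatives of degree $k\geq2$. This holds for every $M$-convex support if and only if $n\leq3$, $k=d$, or $(n,d)=(4,3)$. The case $k=2$ is a theorem of Chen, Gan, Liu, Wang, and Wu. We also characterize the supports whose multiples have their bounded ratios generated in bounded degree. Finally, for each fixed $n\geq4$, we show that the number of extreme bounded ratios is at least exponential in the number of coefficients and that deciding boundedness is coNP-complete.
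\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of the main theorems}

The coefficients of the \emph{Lorentzian polynomials} of Br\"and\'en and Huh \cite{BH} obey many multiplicative inequalities, modeled on the Alexandrov--Fenchel inequality. Up to a constant factor, such an inequality is recorded by a \emph{bounded ratio}, that is, a product of real powers of the coefficients that is bounded above on the whole class. In degree two, Huang, Huh, Soskin, and Wang \cite[Theorem~B]{HHSW} showed that the bounded ratios correspond to the linear inequalities valid on the cut cone. A basic example is the \emph{triangular ratio}
\[
 \frac{p_{ii}p_{jk}}{p_{ij}p_{ik}}\leq2
\]
in the entries of the Hessian. In arbitrary degree, the cone of bounded ratios is polar to the set of $M$-concave functions. This was proved by Baldi and Kummer \cite[Corollary~1.2]{BK} and, for full support, by Bathija, Rohatgi, and Soskin \cite[Theorem~A]{BRS}.

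The dual description does not list the generators of the cone. Since derivatives of Lorentzian polynomials are Lorentzian, one may hope to obtain all generators from derivatives of small degree. Quadratic derivatives suffice in three variables \cite{BRS,CGLWW1} and for cubics in four variables \cite{BRS,CGLWW2}. Chen, Gan, Liu, Wang, and Wu \cite[Theorem~1]{CGLWW2} proved that they fail in all other cases with at least four variables and degree at least three. Each of their counterexamples, however, comes from a cubic or quartic derivative and involves at most five variables. This leaves open whether quartic derivatives, or derivatives of some other bounded degree, generate all bounded ratios.

Precise definitions are given in Section~\ref{sec:prelim}. Let $S$ be a nonempty $M$-convex subset of $\Delta_n^d=\{\alpha\in\Z_{\geq0}^n:|\alpha|=d\}$. We write $\BR(S)\subseteq\R^S$ for the cone of exponent vectors of the ratios that are bounded on Lorentzian polynomials with support $S$. For $2\leq k\leq d$, the bounded ratios of the derivatives of degree $k$ generate a subcone $K_k(S)$, and
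\[
 K_2(S)\subseteq K_3(S)\subseteq\cdots\subseteq K_d(S)=\BR(S).
\]
When $S=\Delta_n^d$, these cones are denoted by $K_k(n,d)$ and $\BR(n,d)$.

Our main result extends the classification of \cite{CGLWW2} from $k=2$ to every $k$. For full support, it decides each inclusion in the chain above.

\begin{maintheorem}\label{thm:classification}
Suppose that $n\geq1$ and $2\leq k\leq d$. The equality $\BR(S)=K_k(S)$ holds for all nonempty $M$-convex $S\subseteq\Delta_n^d$ if and only if
\[
 n\leq3,\quad k=d,\quad\text{or}\quad(n,d)=(4,3).
\]
Moreover, for $3\leq k\leq d$, one has $K_{k-1}(n,d)=K_k(n,d)$ if and only if $n\leq3$ or $(n,k)=(4,3)$.
\end{maintheorem}

The new generators can be chosen to involve every variable. We call $w\in\R^{\Delta_n^d}$ \emph{essential} if, for each $i$, its support contains both an index with $\alpha_i=0$ and an index with $\alpha_i>0$. The corresponding ratio for $f$ then comes neither from a derivative $\partial_if$ nor from a restriction $f|_{x_i=0}$.

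\begin{maintheorem}\label{thm:essential}
Suppose that $d\geq3$. The cone $\BR(n,d)$ has an extreme ray spanned by an essential vector if and only if $n\geq4$ and $(n,d)\neq(4,3)$.
\end{maintheorem}

The obstruction is not confined to full support. The \emph{components} of $S$ are the blocks of the finest partition of the coordinates such that the sum over each block is constant on $S$. If $f$ has support $S$, then $f^N$ has support $NS=S+\cdots+S$.

\begin{maintheorem}\label{thm:powers}
Suppose that $S\subseteq\Delta_n^d$ is nonempty and $M$-convex, with $d\geq2$. If all components of $S$ have at most three elements, then $\BR(NS)=K_2(NS)$ for every $N\geq1$. Otherwise, there is $c>0$ such that $\BR(NS)\neq K_k(NS)$ for all sufficiently large $N$ and all $2\leq k\leq cN$.
\end{maintheorem}

One may still ask for a manageable description of another kind. In three variables, $\BR(3,d)$ has only $3\binom d2$ extreme rays \cite[Theorem~3.12]{CGLWW1}. The situation changes as soon as a fourth variable is present.

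\begin{maintheorem}\label{thm:complexity}
Fix $n\geq4$.
\begin{enumerate}[label=\textit{(\roman*)}]
\item There is $c_n>0$ such that $\BR(n,d)$ has at least $\exp(c_nd^{\,n-1})$ extreme rays for all sufficiently large $d$.
\item Given $d$ and the list of all entries of $w\in\Z^{\Delta_n^d}$ in binary, it is coNP-complete to decide whether $w\in\BR(n,d)$.
\end{enumerate}
\end{maintheorem}

The exponent in (i) has the order of the number of coefficients. We do not prove a matching upper bound.

All the negative results use one family of $M$-concave functions, obtained by lowering a separable concave function at pairwise nonadjacent points. For Theorems~\ref{thm:classification}--\ref{thm:powers}, we lower the values along a chain whose two ends are adjacent. The resulting function pairs positively with a bounded ratio, but it becomes a sum of two $M$-concave functions when any one value is restored. Every bounded ratio that detects it must therefore involve the whole chain. Two ingredients are taken from \cite[Section~4]{CGLWW2}: separating functions made by lowering a value of a sum of $M$-concave functions, and bounds proved by comparing two factorizations. The latter goes back to \cite{HHSW}. For Theorem~\ref{thm:complexity}, we map $\BR(n,d)$ linearly onto cones of nonnegative polynomials on a discrete cube whose dimension is proportional to $d$.

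Section~\ref{sec:prelim} collects the background and introduces the family of functions. Section~\ref{sec:chain} constructs the counterexamples, and Section~\ref{sec:extension} deduces Theorems~\ref{thm:classification}--\ref{thm:powers}. Theorem~\ref{thm:complexity} is proved in Section~\ref{sec:complexity}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lorentzian polynomials and discrete concavity}

We write $\N=\Z_{\geq0}$ and $[n]=\{1,\ldots,n\}$, and $e_1,\ldots,e_n$ are the unit vectors of $\R^n$.

\begin{definition}
A nonempty set $S\subseteq\Delta_n^d$ is \emph{$M$-convex} if, whenever $\alpha,\alpha'\in S$ and $\alpha_i>\alpha'_i$, some $j$ with $\alpha_j<\alpha'_j$ satisfies $\alpha-e_i+e_j\in S$ and $\alpha'+e_i-e_j\in S$. A function $g:S\to\R$ is \emph{$M$-concave} if $j$ can always be chosen so that, in addition,
\begin{equation}\label{eq:exchange}
 g(\alpha)+g(\alpha')\leq g(\alpha-e_i+e_j)+g(\alpha'+e_i-e_j).
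\end{equation}
\end{definition}

By the local exchange theorem \cite[Theorem~6.4]{Murota}, a function on an $M$-convex set is $M$-concave as soon as every pair with $\|\alpha-\alpha'\|_1=4$ admits one exchange in $S$ satisfying \eqref{eq:exchange}. Such a pair has the form
\begin{equation}\label{eq:local-pair}
 \beta+e_i+e_j,\quad\beta+e_k+e_l,
 \qquad\{i,j\}\cap\{k,l\}=\varnothing,
\end{equation}
with $\beta\in\Delta_n^{d-2}$. An exchange replaces it by $\{\beta+e_i+e_k,\beta+e_j+e_l\}$ or by $\{\beta+e_i+e_l,\beta+e_j+e_k\}$. These two pairs coincide unless $i,j,k,l$ are distinct.

A polynomial $f=\sum_{\alpha\in S}c_\alpha\mathbf x^\alpha/\alpha!$ with all $c_\alpha>0$ is \emph{Lorentzian} if $S$ is $M$-convex and each matrix $(c_{\beta+e_i+e_j})_{i,j}$ with $\beta\in\Delta_n^{d-2}$ has at most one positive eigenvalue \cite[Theorem~2.25]{BH}. Here $c_\alpha=0$ for $\alpha\notin S$. We denote the set of these polynomials by $\cL(S)$, or by $\cL(n,d)$ when $S=\Delta_n^d$. Nonnegative linear substitutions and partial derivatives preserve the Lorentzian property \cite[Theorem~2.10 and Corollary~2.11]{BH}.

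\subsection{Bounded ratios and derivatives}

For $w\in\R^S$, put $R_w(f)=\prod_{\alpha\in S}c_\alpha^{w_\alpha}$. Then $\BR(S)$ is the cone of all $w$ for which $R_w$ is bounded above on $\cL(S)$. We identify $w$ with the polynomial $\sum_\alpha w_\alpha X^\alpha$ in formal variables $X_1,\ldots,X_n$.

The support of $\partial^\beta f$ is $S_\beta=\{\eta\in\N^n:\beta+\eta\in S\}$, and $R_v(\partial^\beta f)=R_{X^\beta v}(f)$ for $v\in\R^{S_\beta}$. This leads to the following definition.

\begin{definition}
For $2\leq k\leq d$, the cone $K_k(S)$ is the sum of the cones $X^\beta\BR(S_\beta)$ over all $\beta\in\Delta_n^{d-k}$ with $S_\beta\neq\varnothing$.
\end{definition}

We pair exponent vectors with functions by $\langle w,g\rangle=\sum_\alpha w_\alpha g(\alpha)$. The following two results will be used throughout.

\begin{theorem}[{\cite[Theorem~1.1 and Corollary~1.2]{BK}}]\label{thm:duality}
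The cone $\BR(S)$ is polyhedral. It consists of the vectors $w$ such that $\langle w,g\rangle\leq0$ for every $M$-concave function $g$ on $S$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1]{CGLWW2}}]\label{thm:known}
Suppose that $d\geq2$ and that $n\leq3$ or $(n,d)=(4,3)$. Then $\BR(S)=K_2(S)$ for every nonempty $M$-convex $S\subseteq\Delta_n^d$.
\end{theorem}

An \emph{elementary vector} is a polynomial
\[
 X^\beta(X_i-X_j)(X_i-X_l),\qquad\beta\in\Delta_n^{d-2},\quad i\notin\{j,l\}.
\]
It is called \emph{triangular} if $j\neq l$.

\begin{lemma}\label{lem:quadratic}
Suppose that $f\in\cL(n,d)$. Then $R_v(f)\leq2$ for every elementary vector $v$. If $i,j,k,l$ are distinct and
\[
 u=X^\beta(X_i-X_k)(X_j-X_l),\qquad u'=X^\beta(X_i-X_l)(X_j-X_k),
\]
then $\min\{R_u(f),R_{u'}(f)\}\leq4$.
\end{lemma}

\begin{proof}
Put $p_{ij}=c_{\beta+e_i+e_j}$. By \cite[Lemma~5.15]{BHKL}, restated in \cite[Lemma~3.2]{CGLWW2}, one has
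\[
 p_{ii}p_{jj}\leq p_{ij}^2,\qquad p_{ii}p_{jl}\leq2p_{ij}p_{il},\qquad
 \sqrt{p_{ij}p_{kl}}\leq\sqrt{p_{il}p_{jk}}+\sqrt{p_{ik}p_{jl}}
\]
for distinct indices. The first two inequalities give the first assertion, and the third gives the second.
\end{proof}

\subsection{A family of $M$-concave functions}

A \emph{wall} is a pair $(i,c)\in[n]\times\Z$, which we also write as $(X_i,c)$. It \emph{passes through} a point $p$ if $p_i=c$. To each wall we attach the concave function
\[
 \omega_{i,c}(\alpha)=-\max\{\alpha_i-c,0\}.
\]
Consider a finite sum $\varphi=\sum y_{i,c}\,\omega_{i,c}$, and call $y_{i,c}$ the \emph{weight} of the wall $(i,c)$. Taking second differences, we find for distinct $i,j,k,l$ that
\begin{equation}\label{eq:pairings}
\begin{aligned}
 \langle X^\beta(X_i-X_j)(X_i-X_l),\varphi\rangle&=-y_{i,\beta_i+1},\\
 \langle X^\beta(X_i-X_j)^2,\varphi\rangle&=-y_{i,\beta_i+1}-y_{j,\beta_j+1},\\
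 \langle X^\beta(X_i-X_k)(X_j-X_l),\varphi\rangle&=0.
\end{aligned}
\end{equation}

Two points of $\Delta_n^d$ are \emph{adjacent} if their $\ell^1$-distance is two. A set is \emph{stable} if no two of its points are adjacent. We write $\one_I$ for the indicator function of a set $I$, and $\one_p$ for that of a point. The next lemma adapts the construction of sparse paving matroids and their valuations from stable sets of the Johnson graph; see \cite{JS,Knuth,Pendavingh}.

\begin{lemma}\label{lem:stable}
Suppose that $S\subseteq\Delta_n^d$ is $M$-convex, that $I\subseteq S$ is stable, and that $S$ contains all points of $\Delta_n^d$ adjacent to a point of $I$. Suppose that all weights of $\varphi$ are nonnegative and that each wall through a point of $I$ has weight at least one. Then $\varphi-\one_I$ is $M$-concave on $S$.
\end{lemma}

\begin{proof}
Consider a pair \eqref{eq:local-pair} in $S$. At least one of its exchanged pairs lies in $S$.

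Suppose that $i,j,k,l$ are distinct. Both exchanges preserve the sum of the values of $\varphi$, so we need an exchanged pair in $S\setminus I$. If an exchanged pair meets $I$, then both points of the other one are adjacent to a point of $I$, and hence lie in $S\setminus I$.

Suppose that $i=j$ and $k\neq l$. By \eqref{eq:pairings}, the exchange increases the sum of the values of $\varphi$ by $y_{i,\beta_i+1}\geq0$. The two new points are adjacent, so at most one lies in $I$. If one does, the wall $(i,\beta_i+1)$ passes through it and the increase is at least one. The case $i\neq j$, $k=l$ is symmetric.

Finally, suppose that $i=j$ and $k=l$. Both new points equal $\beta+e_i+e_k$. The increase $y_{i,\beta_i+1}+y_{k,\beta_k+1}$ is nonnegative, and it is at least two if this point lies in $I$.
\end{proof}

In particular, each $\one_p$ is a difference of two $M$-concave functions on $\Delta_n^d$. By Theorem~\ref{thm:duality}, the cone $\BR(n,d)$ therefore contains no line and is generated by its extreme rays.

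\section{Counterexamples in every degree}\label{sec:chain}

Throughout this section, we assume that
\begin{equation}\label{eq:range}
 n\geq4,\qquad d\geq3,\qquad(n,d)\neq(4,3).
\end{equation}

\subsection{The separating function}

We set $r=\max\{2,n-3\}$ and name the variables following $X_1,\ldots,X_r$ by
\[
 A=X_{r+1},\qquad B=X_{r+2},\qquad C=X_n.
\]
Thus $B=C$ when $n=4$, and the three variables are distinct when $n\geq5$. Let $\kappa_t=B^{d-3}C$ for odd $t$ and $\kappa_t=B^{d-2}$ for even $t$. We define $P=\{p^0,\ldots,p^r\}\subseteq\Delta_n^d$ by
\[
 X^{p^0}=A^{d-1}X_1,\qquad
 X^{p^t}=\kappa_tX_tX_{t+1}\quad(1\leq t<r),\qquad
 X^{p^r}=A^{d-1}X_r.
\]
These monomials have no common factor, because the first and last share only $A$, which does not divide $X^{p^1}$. Every variable occurs in one of them, except for $B$ when $(n,d)=(5,3)$.

The only adjacent pair in $P$ is $\{p^0,p^r\}$. Indeed, the exponent of $A$ differs by $d-1\geq2$ between these two points and the others. For $1\leq s<t<r$, the points $p^s$ and $p^t$ differ in four of the first $r$ coordinates unless $t=s+1$. In that case $n\geq6$, and they differ in the exponents of $X_s,X_{s+2},B,C$.

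For $t\in[r]$, the wall $(t,1)$ passes through $p^{t-1}$ and $p^t$ and through no other point of $P$. Let $\Omega$ be the sum of $\omega_{i,c}$ over all walls through a point of $P$ other than these $r$ walls. We define a function on $\Z^n$ by
\begin{equation}\label{eq:q}
 q=\sum_{t=1}^r\omega_{t,1}+2\Omega-\one_P.
\end{equation}
For each $0\leq j\leq r$, restoring the value at $p^j$ gives
\begin{equation}\label{eq:split}
\begin{aligned}
 q+\one_{p^j}={}&\Bigl(\sum_{t=1}^j\omega_{t,1}+\Omega-\one_{\{p^0,\ldots,p^{j-1}\}}\Bigr)\\
 &+\Bigl(\sum_{t=j+1}^r\omega_{t,1}+\Omega-\one_{\{p^{j+1},\ldots,p^r\}}\Bigr).
\end{aligned}
\end{equation}
In each summand, the set of lowered points is stable, and every wall through one of these points has weight one. Both summands are thus of the form considered in Lemma~\ref{lem:stable}.

\subsection{The bounded ratio}

We call an elementary vector $v$ \emph{tight} if $\langle v,q\rangle=0$. We write $u\equiv u'$ if $u-u'$ is an integer combination of tight vectors.

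\begin{lemma}\label{lem:tight}
The following vectors are tight, where $t\in[r]$.
\begin{enumerate}[label=\textit{(\alph*)}]
\item $\nu(A-X_t)(A-U)$, where $U\in\{B,C\}$ and $\nu$ is a monomial of degree $d-2$ in $A,B,C,X_t$ divisible by $B$ or $C$.
\item $A^{d-3}X_t(X_t-U)(X_t-U')$, where $(U,U')$ is $(A,B)$, $(A,C)$, or $(B,C)$.
\item $\kappa_t(X_t-X_{t+1})(X_t-A)$ and $\kappa_t(X_{t+1}-X_t)(X_{t+1}-B)$, where $t<r$.
\item $A^{d-2}(X_t-A)(X_t-C)$, where $t\in\{1,r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:pairings}. The wall relevant to (a) is $(A,c)$ with $1\leq c\leq d-2$, which has weight zero. Every monomial in (a) is divisible by $B$ or $C$ and involves at most one of $X_1,\ldots,X_r$. Hence the support avoids $P$.

The wall relevant to (b) is $(t,2)$, which also has weight zero. If $n=4$ and $U=U'=B$, the wall $(B,1)$ contributes as well. In that case $d\geq4$, and the exponents of $B$ on $P$ are $0$ and $d-2\geq2$, so this weight is zero. The monomials in (b) involve only $X_t$ among $X_1,\ldots,X_r$. The only one that is linear in $X_t$ is $A^{d-3}UU'X_t\neq A^{d-1}X_t$. Again the support avoids $P$.

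In (c) and (d), the relevant wall has weight one and contributes $-1$. The support meets $P$ in exactly one point, where the coefficient is $-1$. Hence $-\one_P$ contributes $+1$.
\end{proof}

The next lemma compares triangular vectors belonging to different quadratic derivatives. For $t\in[r]$, put
\[
 Y_t=A^{d-2}(X_t-B)(X_t-C).
\]

\begin{lemma}\label{lem:transport}
Suppose that $\kappa\neq A^{d-2}$ is a monomial of degree $d-2$ in $A,B,C$ and that $U\in\{B,C\}$. Then $\kappa(X_t-A)(X_t-U)\equiv Y_t$.
\end{lemma}

\begin{proof}
Write $x=X_t$. The identity
\[
 \kappa(x-A)\bigl((x-B)-(x-C)\bigr)=\kappa(A-x)(A-C)-\kappa(A-x)(A-B)
\]
and Lemma~\ref{lem:tight}(a) show that we may change $U$ freely. If $\kappa$ is not divisible by $A^{d-3}$, we may thus assume that $\kappa=\mu U$, where $\mu$ is divisible by $B$ or $C$. Then
\[
 (\mu U-\mu A)(x-A)(x-U)=(\mu x-\mu U)(A-x)(A-U)\equiv0
\]
by (a), so we may replace $\kappa$ by $\mu A$. After repeating this step, we have $(\kappa,U)=(A^{d-3}B,C)$ or $(\kappa,U)=(A^{d-3}C,B)$. In the first case,
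\begin{multline*}
 A^{d-3}B(x-A)(x-C)-Y_t\\
 =A^{d-3}x(x-A)(x-C)-A^{d-3}x(x-B)(x-C)\equiv0
\end{multline*}
by (b). The second case follows from the same identity with $B$ and $C$ interchanged.
\end{proof}

We now pass along the chain $P$ to obtain two factorizations of a single ratio.

\begin{theorem}\label{thm:ratio}
There is an integer vector $w\in\BR(n,d)$ with $\langle w,q\rangle=1$.
\end{theorem}

\begin{proof}
For $1\leq t<r$, Lemmas~\ref{lem:transport} and~\ref{lem:tight}(c) give
\begin{align*}
 Y_t-Y_{t+1}
 &\equiv\kappa_t\bigl((X_t-A)(X_t-B)-(X_{t+1}-A)(X_{t+1}-B)\bigr)\\
 &=\kappa_t(X_t-X_{t+1})(X_t-A)-\kappa_t(X_{t+1}-X_t)(X_{t+1}-B)\equiv0.
\end{align*}
Hence $Y_1\equiv Y_r$. Set
\[
 u=A^{d-2}(A-X_r)(B-X_1),\qquad u'=A^{d-2}(A-X_1)(B-X_r).
\]
Then
\[
 u-u'=Y_r-Y_1+A^{d-2}\bigl((X_1-A)(X_1-C)-(X_r-A)(X_r-C)\bigr),
\]
since both sides equal $A^{d-2}(A-B)(X_r-X_1)$. By Lemma~\ref{lem:tight}(d), we obtain $u\equiv u'$.

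Separating positive and negative coefficients, we write $u-u'=v'-v$, where $v$ and $v'$ are each a sum of at most $J$ tight vectors, for some $J$. Define
\[
 w=u+v=u'+v'.
\]
By Lemma~\ref{lem:quadratic}, every $f\in\cL(n,d)$ satisfies
\[
 R_w(f)\leq2^J\min\{R_u(f),R_{u'}(f)\}\leq2^{J+2}.
\]
The support of $u$ meets $P$ only in $p^0$, where the coefficient is $-1$. The last line of \eqref{eq:pairings} now gives $\langle w,q\rangle=\langle u,q\rangle=1$.
\end{proof}

For example, when $n=4$, the construction gives a ratio in at most fifteen coefficients for every $d\geq4$:
\begin{align*}
 w={}&A^{d-3}\bigl(X_1^3+X_2^3-2B(X_1^2+X_2^2)\bigr)
 +A^{d-2}(X_1X_2+B^2)\\
 &+A^{d-1}(2B-X_1-X_2)\\
 &+B^{d-2}\bigl(X_1^2+X_2^2-X_1X_2-AB+(B-A)X_1\bigr).
\end{align*}

\section{Extension to higher degrees and other supports}\label{sec:extension}

We show that $w$ is not generated by derivatives of smaller degree, and that this remains true after any shift into a larger support with enough room around it. We keep the notation $P,q,w$ of Section~\ref{sec:chain}.

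\begin{theorem}\label{thm:shift}
Suppose that $(n,d)$ satisfies \eqref{eq:range}, that $D\geq d$, and that $\gamma\in\Delta_n^{D-d}$. Let $S\subseteq\Delta_n^D$ be an $M$-convex set containing $\gamma+\Delta_n^d$ and all points of $\Delta_n^D$ adjacent to a point of $\gamma+\Delta_n^d$. Put $q^\gamma(\alpha)=q(\alpha-\gamma)$. Then the following hold.
\begin{enumerate}[label=\textit{(\roman*)}]
\item If $v\in\BR(S)$ and $\langle v,q^\gamma\rangle>0$, then $v_{\gamma+p}<0$ for every $p\in P$.
\item One has $\langle v,q^\gamma\rangle\leq0$ for every $v\in K_{d-1}(S)$.
\item One has $X^\gamma w\in K_d(S)\setminus K_{d-1}(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $p\in P$. Translating \eqref{eq:split} by $\gamma$ and applying Lemma~\ref{lem:stable}, we see that $q^\gamma+\one_{\gamma+p}$ is a sum of two $M$-concave functions on $S$. Hence $\langle v,q^\gamma\rangle+v_{\gamma+p}\leq0$ for every $v\in\BR(S)$. This proves (i).

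The cone $K_{d-1}(S)$ is generated by elements of $\BR(S)$ that are divisible by a monomial of degree $|\gamma|+1$. The support of such an element cannot contain $\gamma+P$, since the greatest common divisor of the monomials $X^{\gamma+p}$ is $X^\gamma$. Thus (ii) follows from (i).

Finally, $S_\gamma=\Delta_n^d$, so $X^\gamma w\in K_d(S)$. Since $\langle X^\gamma w,q^\gamma\rangle=1$, part (iii) follows from (ii).
\end{proof}

We can now complete the classification.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Suppose that $3\leq k\leq d$. If $n\leq3$ or $(n,k)=(4,3)$, we apply Theorem~\ref{thm:known} to each nonempty $S_\beta$ with $|\beta|=d-k$. This gives $K_k(S)=K_2(S)$ for every $S$. Otherwise, $(n,k)$ satisfies \eqref{eq:range}, and Theorem~\ref{thm:shift}, with $(k,d)$ in place of $(d,D)$, gives $K_{k-1}(n,d)\subsetneq K_k(n,d)$. This proves the second assertion.

The equalities in the first assertion hold by Theorem~\ref{thm:known} and the definition of $K_d(S)$. In all remaining cases, $k<d$ and $(n,d)$ satisfies \eqref{eq:range}, so
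\[
 K_k(n,d)\subseteq K_{d-1}(n,d)\subsetneq\BR(n,d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:essential}]
If $n\leq3$ or $(n,d)=(4,3)$, then $\BR(n,d)=K_2(n,d)$. Every extreme ray is then spanned by a multiple of a monomial of degree $d-2\geq1$, and such a vector is not essential.

Now assume \eqref{eq:range}. By Theorem~\ref{thm:ratio}, some extreme ray of $\BR(n,d)$ is spanned by a vector $v$ with $\langle v,q\rangle>0$. Theorem~\ref{thm:shift}(i), with $\gamma=0$, shows that the support of $v$ contains $P$. Hence no variable divides $v$, and every variable occurs in $v$, except possibly $B$ when $(n,d)=(5,3)$.

Suppose that $B$ does not occur in this last case. Every $h\in\cL(4,3)$ is the restriction to $x_5=0$ of $h(x_1,x_2,x_3,x_4+x_5)\in\cL(5,3)$. After relabeling the variables, we therefore have $v\in\BR(4,3)=K_2(4,3)$, and so $v\in K_2(5,3)$. This contradicts Theorem~\ref{thm:shift}(ii).
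\end{proof}

For Theorem~\ref{thm:powers}, we use two standard facts. An $M$-convex set is the product of its projections to its components, and the projection to a component of size $m$ is $M$-convex with convex hull of dimension $m-1$ \cite[Section~3.3]{Fujishige}. Moreover, $NS$ is $M$-convex and consists of all lattice points of $N\operatorname{conv}(S)$ \cite[Theorems~4.12 and~4.23]{Murota}.

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Put $T=NS$, and suppose first that all components have at most three elements. If a pair \eqref{eq:local-pair} in $T$ had two different exchanged pairs in $T$, then $i,j,k,l$ would be distinct and would lie in one component. Each such pair thus has a unique exchange. The corresponding inequality \eqref{eq:exchange}, shifted by $-\beta$, holds for all $M$-concave functions on $T_\beta$. By Theorem~\ref{thm:duality}, it therefore has the form $\langle v,g\rangle\leq0$ with $v\in K_2(T)$. It follows that a function pairing nonpositively with $K_2(T)$ is $M$-concave, and hence pairs nonpositively with $\BR(T)$. Since $K_2(T)$ is polyhedral, separation gives $\BR(T)=K_2(T)$.

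Now suppose that some component has $m\geq4$ elements. Write $T=T'\times T''$, where $T'$ is the projection to this component. Then $T'$ contains all lattice points of a ball in its affine span, of dimension $m-1$ and radius proportional to $N$. Hence there is $c>0$ such that, for all large $N$, the set $T'$ contains a translate of $\Delta_m^{k+1}$ and all its adjacent points, where $k=\lfloor cN\rfloor\geq3$. Theorem~\ref{thm:shift} gives $K_k(T')\neq\BR(T')$.

Let $\pi:\R^T\to\R^{T'}$ set the variables outside this component equal to one. The pullback of an $M$-concave function from $T'$ to $T$ is $M$-concave, as is the restriction of an $M$-concave function from $T$ to a fiber $T'\times\{\alpha''\}$. Theorem~\ref{thm:duality} therefore gives $\pi(\BR(T))=\BR(T')$. The same argument applies to each $T_\beta=T'_{\beta'}\times T''_{\beta''}$ of degree $k$. Its first factor has degree at most $k$, and there are no nonzero bounded ratios in degrees zero and one. Hence $\pi(K_k(T))\subseteq K_k(T')$, and so $K_k(T)\neq\BR(T)$. The assertion for smaller $k$ follows by inclusion.
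\end{proof}

\section{Extreme rays and the membership problem}\label{sec:complexity}

We now fix $n\geq4$. We first find a subspace, cut out by triangular vectors, on which $M$-concavity forces a choice between adjacent points. We then use these choices to encode the vertices of a cube.

\subsection{A subspace defined by triangular vectors}

We identify $\alpha\in\Delta_n^d$ with $a=(\alpha_1,\ldots,\alpha_{n-1})$ and call $|a|=d-\alpha_n$ its \emph{level}. Let $\Sigma=\{s\in4\Z:4\leq s\leq d-3\}$. Suppose that $Q\subseteq\Delta_n^d$ has the following properties.
\begin{enumerate}[label=(Q\arabic*)]
\item Every point of $Q$ has its level in $\Sigma$ and all coordinates at least two.
\item Every point of $Q$ is adjacent to at most one other point of $Q$.
\end{enumerate}
Let $V$ be the space of functions on $\Delta_n^d$ of the form
\begin{equation}\label{eq:V}
 g=g_0+\sum_{i=1}^{n-1}\sum_{c=1}^{d-1}y_{i,c}\,\omega_{i,c}
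 +\sum_{s\in\Sigma}y_{n,d-s}\,\omega_{n,d-s}-\sum_{p\in Q}z_p\one_p,
\end{equation}
where $g_0$ is linear in $\alpha$ or, equivalently, affine in $a$.

\begin{lemma}\label{lem:rigidity}
The representation \eqref{eq:V} is unique. Moreover, there is a set $\cT$ of triangular vectors such that $g\in V$ if and only if $\langle v,g\rangle=0$ for all $v\in\cT$.
\end{lemma}

\begin{proof}
Modulo linear functions, $-\omega_{n,d-s}$ equals $\sigma_s(a)=\max\{|a|-s,0\}$. The functions $\sigma_s$ and $-\omega_{i,s}$ with $i<n$ vanish up to level $s$. On level $s+1$, they equal the constant one and the indicator of the \emph{axis point} $(s+1)e_i$, respectively. No point of $Q$ is an axis point, and none has level $s+1$ with $s\in\Sigma$. Thus $g_0$ is determined by levels zero and one, and the other coefficients are determined level by level.

Write $\nabla_jg(a)=g(a+e_j)-g(a)$ for $j<n$. For distinct $i,j<n$, the pairing of $g$ with $X^\beta(X_n-X_i)(X_n-X_j)$ is $\nabla_i\nabla_jg(a)$, where $a=(\beta_1,\ldots,\beta_{n-1})$. Let $\cT$ consist of those vectors for which
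\[
 |a|+1\notin\Sigma,\qquad a\notin Q,\qquad a+e_i+e_j\notin Q.
\]
They vanish on every term of \eqref{eq:V}.

Conversely, suppose that $g$ is annihilated by $\cT$. After subtracting a linear function, it vanishes up to level one. Suppose inductively that it vanishes up to level $s$, where $1\leq s<d$. We claim that $g$ has a constant value $\lambda$ on the non-axis points of level $s+1$ outside $Q$, with $\lambda=0$ if $s\notin\Sigma$. Subtracting $\lambda\sigma_s$ and suitable multiples of the $\omega_{i,s}$ and $\one_p$ will then complete the induction.

Let $b\notin Q$ be a non-axis point of level $s+1$. There are distinct $i,j$ with $b-e_i-e_j\in\N^{n-1}\setminus Q$, and there is $l$ with $b-e_l\in\N^{n-1}\setminus Q$. If $b$ has a zero coordinate, this follows from (Q1). Otherwise, there are three pairwise adjacent candidates in each case, and it follows from (Q2). If $s\notin\Sigma$, we conclude that $g(b)=\nabla_i\nabla_jg(b-e_i-e_j)=0$.

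Suppose that $s\in\Sigma$. The levels $s+1,s+2,s+3$ are at most $d$ and are not in $\Sigma$. Hence
\[
 \nabla_jg(a)=\nabla_jg(a+e_i)\qquad
 \text{whenever }i\neq j,\ |a|\in\{s,s+1\},\ a\notin Q.
\]
On level $s+1$, the function $\nabla_jg$ is therefore unchanged by every move $e_i-e_l$ with $i,l\neq j$, so it equals a function $\psi_j(a_j)$ of $a_j$ alone. Using the displayed identity on level $s$, where $g$ vanishes, we obtain
\begin{equation}\label{eq:psi}
 g(b)=\psi_j(b_j-1)\qquad\text{if }|b|=s+1\text{ and }b-e_j\in\N^{n-1}\setminus Q.
\end{equation}
For distinct $i,j,l<n$ and $0\leq t\leq s-1$, take $b=(t+1)e_j+e_i+(s-1-t)e_l$. By (Q1), neither $b-e_j$ nor $b-e_i$ lies in $Q$, so $\psi_j(t)=\psi_i(0)$. Thus all $\psi_j(t)$ with $0\leq t\leq s-1$ have a common value $\lambda$. The claim now follows from \eqref{eq:psi}, since the coordinates of a non-axis point of level $s+1$ are at most $s$.
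\end{proof}

We may now regard $y_{i,c}$ and $z_p$ as linear functionals on $V$.

\begin{lemma}\label{lem:constraints}
Suppose that $g\in V$ is $M$-concave. Then $z_p\leq y_{i,p_i}$ for all $p\in Q$ and $i<n$. If $p,p'\in Q$ are adjacent, then $\min\{z_p,z_{p'}\}=0$.
\end{lemma}

\begin{proof}
We use all $n$ coordinates. By (Q2), there is $l\in[n-1]\setminus\{i\}$ with $p-e_i+e_l\notin Q$. The support of $X^{p-e_i-e_n}(X_i-X_n)(X_i-X_l)$ consists of this point, the point $p$, and two points on the next level. Its pairing with $g$ is therefore $z_p-y_{i,p_i}$, which must be nonpositive.

Adjacent points of $Q$ have the same level, so $p'=p-e_i+e_j$ with $i,j<n$. Choose $l\in[n-1]\setminus\{i,j\}$. For any $\beta$, the three ways of splitting $\{i,j,l,n\}$ into two pairs give three sums, such as $g(\beta+e_i+e_n)+g(\beta+e_j+e_l)$. By \eqref{eq:exchange}, their maximum is attained at least twice. The linear part and the walls contribute equally to the three sums. Taking $\beta=p-e_l-e_n$, we find that the minimum of $z_p,0,0$ is attained at least twice, so $z_p\geq0$. Taking $\beta=p-e_i-e_n$, we find the same for $z_p,z_{p'},0$. The assertion follows.
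\end{proof}

We also need a bound on the size of the functions against which ratios must be tested. Let $\cG$ be the finite set of integer-valued $M$-concave functions on $\Delta_n^d$ bounded in absolute value by $H=4^{|\Delta_n^d|}$.

\begin{lemma}\label{lem:finite}
A vector $w$ lies in $\BR(n,d)$ if and only if $\langle w,g\rangle\leq0$ for every $g\in\cG$.
\end{lemma}

\begin{proof}
Fixing the index $j$ in every instance of \eqref{eq:exchange}, as well as a closed orthant, defines a pointed polyhedral cone of $M$-concave functions. These cones cover all $M$-concave functions. Their defining inequalities have integer coefficient vectors of Euclidean norm at most four. Each extreme ray is spanned by a vector of signed maximal minors of $|\Delta_n^d|-1$ such vectors, and this vector lies in $\cG$ by Hadamard's inequality. Now apply Theorem~\ref{thm:duality}.
\end{proof}

\subsection{Nonnegative polynomials on the cube}

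Let $m\geq1$, and let $\cE$ be a family of subsets of $[m]$ of size at most $n-1$ that contains all singletons and is closed under taking subsets. We write $\R[\cE]$ for the space of functions on $\{\pm1\}^m$ spanned by the monomials $\xi^E=\prod_{j\in E}\xi_j$ with $E\in\cE$. Its nonnegative elements form a cone $\cN(\cE)$.

\begin{theorem}\label{thm:universal}
Suppose that $d\geq12mn$. There is a linear map $\rho:\R^{\Delta_n^d}\to\R[\cE]$ with $\rho(\BR(n,d))=\cN(\cE)$. Moreover, for fixed $n$, given $F\in\R[\cE]$ with integer coefficients, one can compute an integer vector that lies in $\BR(n,d)$ if and only if $F\geq0$, in time polynomial in $d$ and the size of $F$.
\end{theorem}

\begin{proof}
Let $L=\{2,\ldots,2m+1\}$, and put $\ell_{2j}=(1+\xi_j)/2$ and $\ell_{2j+1}=(1-\xi_j)/2$ for $j\in[m]$. Let $\Theta$ be the set of tuples $\tau\in L^{n-1}$ with $\{\lfloor\tau_i/2\rfloor:i<n\}\in\cE$. It contains all constant tuples. For $\tau\in\Theta$, put $\ell_\tau=\prod_i\ell_{\tau_i}\in\R[\cE]$.

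In the coordinates $a$, let $Q$ consist of the points $4\tau$ with $\tau\in\Theta$ and the points
\[
 o_{2j}=(8j,8j+5,3,4,\ldots,4),\qquad
 o_{2j+1}=(8j+1,8j+4,3,4,\ldots,4)
\]
with $j\in[m]$. The final entry $4$ is repeated $n-4$ times. All levels are divisible by four and are at most $4(n-1)(2m+1)\leq d-3$. The only adjacent pairs are $\{o_{2j},o_{2j+1}\}$. Hence (Q1) and (Q2) hold.

For $\xi\in\{\pm1\}^m$, define $g_\xi\in V$ by setting
\[
 z_{4\tau}=\ell_\tau(\xi),\qquad z_{o_t}=y_{i,4t}=\ell_t(\xi)
 \qquad(\tau\in\Theta,\ t\in L,\ i<n),
\]
with $g_0=0$ and all other weights in \eqref{eq:V} equal to one. The points with $z_p=1$ form a stable set, and each wall through one of them has weight one. Thus $g_\xi$ is $M$-concave by Lemma~\ref{lem:stable}. The formula
\[
 \rho(w)(\xi)=-\langle w,g_\xi\rangle
\]
defines a linear map to $\R[\cE]$ that sends $\BR(n,d)$ into $\cN(\cE)$.

For the reverse inclusion, let $\Lambda$ be the sum of the functionals
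\[
 y_{i,4t}-z_{(4t,\ldots,4t)},\quad
 y_{1,8j}-z_{o_{2j}},\quad
 y_{2,8j+4}-z_{o_{2j+1}},\quad
 y_{3,3}-z_{o_{2j}}-z_{o_{2j+1}},
\]
where $i<n$, $t\in L$, and $j\in[m]$. Each of them vanishes at every $g_\xi$. By Lemma~\ref{lem:constraints}, each is nonnegative at every $M$-concave $g\in V$. Suppose that such a $g$ has $\Lambda(g)=0$, so that all of them vanish. Then $y_{3,3}\geq0$, and for each $j$ the numbers $z_{o_{2j}},z_{o_{2j+1}}$ are $0$ and $y_{3,3}$ in some order. Hence there is $\xi$ with $y_{i,4t}=z_{o_t}=y_{3,3}\ell_t(\xi)$ for all $i<n$ and $t\in L$. Lemma~\ref{lem:constraints} then gives
\begin{equation}\label{eq:dominated}
 z_{4\tau}\leq\min_{i<n}y_{i,4\tau_i}=y_{3,3}\,\ell_\tau(\xi)\qquad(\tau\in\Theta).
\end{equation}

For nonempty $E\in\cE$, each of the functions $\pm\xi^E$ has the form $1-2\sum\ell_\tau$, with one term for each sign pattern on $E$ at which it equals $-1$. Thus every $F\in\R[\cE]$ can be written as $F=\lambda-\sum_\tau\mu_\tau\ell_\tau$ with all $\mu_\tau\geq0$. Put
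\[
 \Phi=\sum_{\tau\in\Theta}\mu_\tau z_{4\tau}-\lambda y_{3,3}.
\]
Extend $\Phi$ and $\Lambda$ from $V$ to linear functionals on $\R^{\Delta_n^d}$, regarded as exponent vectors, and set
\[
 w=\Phi-M_1\Lambda+M_2\sum_{v\in\cT}v.
\]
For all $M_1,M_2$, we have $\rho(w)=F$. In particular, $w\in\BR(n,d)$ implies $F\geq0$.

Suppose that $F\geq0$, and let $g\in\cG$. If $g\in V$ and $\Lambda(g)=0$, then \eqref{eq:dominated} gives $\langle w,g\rangle=\Phi(g)\leq-y_{3,3}F(\xi)\leq0$. If $g\in V$ and $\Lambda(g)>0$, then $\langle w,g\rangle\leq0$ for large $M_1$, independently of $M_2$. If $g\notin V$, then the integers $\langle v,g\rangle$ with $v\in\cT$ are nonpositive and not all zero, so $\langle w,g\rangle\leq0$ for large $M_2$. Since $\cG$ is finite, we can choose first $M_1$ and then $M_2$ so that $w\in\BR(n,d)$, by Lemma~\ref{lem:finite}.

When $F$ has integer coefficients, Gaussian elimination gives rational extensions of $\Phi$ and $\Lambda$ in polynomial time. Multiplying them by a common denominator makes them integral and only rescales $F$. The choices $M_1=H\|\Phi\|_1$ and $M_2=H\|\Phi-M_1\Lambda\|_1$ are then large enough, and they have polynomially many digits.
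\end{proof}

\subsection{Counting extreme rays}

Fix $k\geq2$. Divide $[kb]$ into $k$ blocks of size $b$, and let $\cE_{k,b}$ be the family of sets meeting each block at most once. The elements of $\cN(\cE_{k,b})$ are known as Bell inequalities; see \cite{Pitowsky} for the related correlation polytopes. Following the strategy of B\'ar\'any and P\'or \cite{BP}, we show that each generator accounts for an exponentially small fraction of all sign vectors.

We use two classical inequalities. The Bohnenblust--Hille inequality \cite{BoHi} gives a constant $\Gamma$, depending only on $k$, such that the coefficient vector of every real $k$-linear form $M$ on $(\R^b)^k$ satisfies
\begin{equation}\label{eq:BH}
 \|M\|_{2k/(k+1)}\leq\Gamma\max_{\xi\in\{\pm1\}^{kb}}|M(\xi)|.
\end{equation}
This real form follows from the complex one by separating real and imaginary parts. Hoeffding's inequality \cite{Hoeffding} states that $\Pr(\langle x,G\rangle\geq t)\leq\exp(-t^2/(2\|x\|_2^2))$ for $t>0$ and a uniformly random sign vector $G$.

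\begin{lemma}\label{lem:count}
There is $c>0$, depending only on $k$, such that every generating set of $\cN(\cE_{k,b})$ has at least $\frac12\exp(cb^k)$ elements.
\end{lemma}

\begin{proof}
Let $F_1,\ldots,F_J$ be nonzero generators. The constant term of $F_j$ is its mean on the cube, so we may assume that it equals one. Let $M_j$ be the part of $F_j$ of degree $k$. Multiply the blocks of $\xi$ by signs $\epsilon_1,\ldots,\epsilon_k$, and average $F_j$ over all choices with a prescribed product $\pm1$. The result is $1\pm M_j(\xi)$. Hence $|M_j|\leq1$ on the cube, and \eqref{eq:BH} gives $\|M_j\|_\varrho\leq\Gamma$, where $\varrho=2k/(k+1)$. Put $\vartheta=1-1/\varrho=(k-1)/(2k)$ and $N=b^k$.

Let $G$ be a $k$-linear form whose $N$ coefficients are independent uniform signs. By Hoeffding's inequality, its maximum on the cube exceeds $2\sqrt{Nkb}$ with probability at most $2^{kb}e^{-2kb}\leq\frac12$. Its minimum is the negative of its maximum. Thus, with probability at least $\frac12$, the function $1+G/(2\sqrt{Nkb})$ is nonnegative, and hence is a convex combination of the $F_j$. Pairing the coefficients of degree $k$ with those of $G$, we then find $j$ such that
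\begin{equation}\label{eq:large}
 \langle M_j,G\rangle\geq\frac{N}{2\sqrt{Nkb}}=\frac{N^\vartheta}{2\sqrt k}.
\end{equation}

Now fix $j$ and $T>0$. We split the coefficients of $M_j$ by size, as in \cite{MS}. Since $\|M_j\|_\varrho\leq\Gamma$ and $1<\varrho<2$, the absolute values exceeding $\Gamma T^{-1/\varrho}$ have sum at most $\Gamma T^\vartheta$. The squares of the other coefficients have sum at most $\Gamma^2T^{2\vartheta-1}$. Hoeffding's inequality for the second group gives
\[
 \Pr\bigl(\langle M_j,G\rangle\geq2\Gamma T^\vartheta\bigr)\leq e^{-T/2}.
\]
For $T=(4\Gamma\sqrt k)^{-1/\vartheta}N$, this is the event \eqref{eq:large}. Therefore $Je^{-T/2}\geq\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
For (i), take $k=n-1$ and $b=\lfloor d/(12nk)\rfloor$. By Theorem~\ref{thm:universal}, the images of the extreme rays of $\BR(n,d)$ generate $\cN(\cE_{k,b})$. Lemma~\ref{lem:count} gives the stated bound for large $d$.

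For (ii), Lemma~\ref{lem:finite} shows that $w\notin\BR(n,d)$ is certified by a function $g\in\cG$ with $\langle w,g\rangle>0$. This certificate has polynomial size and can be checked in polynomial time, so the problem is in coNP. Given a graph on $[m]$ with edge set $E$ and an integer $t$, the polynomial
\[
 F(\xi)=2(t-1)-\sum_{\{i,j\}\in E}(1-\xi_i\xi_j)
\]
is nonnegative on the cube if and only if the graph has no cut with at least $t$ edges. Deciding whether such a cut exists is NP-complete \cite{GJS}. Theorem~\ref{thm:universal}, applied with $d=12mn$ and the family of all sets of size at most two, reduces the nonnegativity of $F$ to membership in $\BR(n,d)$ in polynomial time.
\end{proof}

\end{document}
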